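# Sampling the image of a Fourier integral operator: a short proof by wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov proved that if $f$ is semiclassically band limited and $A$ is a classical Fourier integral operator, then the canonical relation of $A$ determines a lattice from which $Af$ can be recovered up to $O(h^\infty)$. We prove this directly from the definitions, using Fourier inversion, integration by parts, a convergent subsequence and Poisson summation. We also prove a stronger form of his Weyl-type lower bound on the number of samples, by linear algebra.

## 1. The theorem

Let $0<h\le1$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and set
$$\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx,\qquad \mathcal F_hv(\xi)=\hat v(\xi/h).$$
An $h$-dependent function $G(\xi)$ is *negligible* on a set if, for every $N$, we have $|G(\xi)|\le(h/\langle\xi\rangle)^N$ on that set once $h$ is small enough. The letter $M$ denotes a fixed exponent that may change from line to line.

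**Inputs.** Following [S, §2.1], a family $f=f_h\in C_c^\infty(\mathbb R^m)$ is *band limited* if its supports lie in a fixed compact set, $\sup|\mathcal F_hf|=O(h^{-M})$, and $\mathcal F_hf$ is negligible outside some ball.

A point $(y_0,\eta_0)$ lies outside $\mathrm{WF}_h(f)$ if $\mathcal F_h(\psi f)$ is negligible near $\eta_0$ for some $\psi\in C_c^\infty$ with $\psi(y_0)\ne0$. For band limited $f$, the set $\mathrm{WF}_h(f)$ is compact.

**Operators.** Let $A$ be an $h$-independent Fourier integral operator (FIO) of any order from $\mathbb R^m$ to $\mathbb R^n$. Its canonical relation $C$ is a closed conic subset of $\{(x,\xi;y,\eta):(\xi,\eta)\ne0\}$. As usual,
$$\eta\ne0\quad\text{on }C. \tag{1}$$
This condition makes $Af$ smooth [H, Theorem 1.4.1], so its samples are defined.

By definition, on each compact set the kernel of $A$ is a smooth function plus finitely many oscillatory integrals
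$$\int_{\mathbb R^d} e^{i\Phi(z,\theta)}a(z,\theta)\,d\theta,\qquad z=(x,y).$$
Here $a$ is a symbol of some order $\mu$, supported in $\Gamma\cap\{|\theta|\ge1\}$, where $\Gamma$ is a cone with compact base. The phase $\Phi$ is real, smooth near $\Gamma$, and homogeneous of degree one in $\theta$. On $\Gamma$,
$$\Phi_\theta=0\ \Longrightarrow\ (x,\Phi_x;y,-\Phi_y)\in C. \tag{2}$$
We do not assume that $A$ is elliptic or that $C$ is a graph.

Since $\mathrm{WF}_h(f)$ may contain zero frequencies, let $C_0$ be $C$ together with all points $(x,0;y,0)$.

**Theorem 1** (Stefanov [S, Theorem 4.1]). *Let $f$ be band limited, let $\varphi\in C_c^\infty(\mathbb R^n)$, and put $u=\varphi Af$ and*
$$\Sigma=\{\xi:\ (x,\xi;y,\eta)\in C_0\text{ for some }x\in\operatorname{supp}\varphi,\ (y,\eta)\in \mathrm{WF}_h(f)\}.$$
*Let $W$ be an invertible matrix and $\mathcal B$ a bounded set whose translates by $2\pi W^{-T}\mathbb Z^n$ are pairwise disjoint. Let $s>0$, and let $\hat\chi\in L^\infty$ vanish outside $\mathcal B$ and equal $1$ near $s\Sigma$. Then, with $x_k=shWk$ and for every $r$,*
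$$u(x)=|\det W|\sum_{k\in\mathbb Z^n}u(x_k)\,\chi\Big(\frac{x-x_k}{sh}\Big)+O_{H^r}(h^\infty), \tag{3}$$
$$\|u\|^2=|\det W|(sh)^n\sum_{k\in\mathbb Z^n}|u(x_k)|^2+O(h^\infty). \tag{4}$$

The set $\Sigma$ is compact. Indeed, $C_0$ is closed, and (1) and homogeneity give $|\xi|\le c|\eta|$ on $C_0$ over compact sets.

To obtain the formulation in [S], suppose that $C_0\circ\mathrm{WF}_h(f)$ has all its frequencies in an open $\mathcal B$. Then $\Sigma\subset\mathcal B$ for every $\varphi$, so a suitable $\chi$ exists for $s=1$. If $\mathcal B$ is star-shaped about $0$, one $\chi$ serves for all $0<s\le1$. Taking $\varphi=1$ on a bounded domain $\Omega$ reconstructs $Af$ in $\Omega$. If $A$ is properly supported, we can choose $\varphi$ so that $u=Af$ everywhere.

Section 4 derives the uniform error $O(h^\infty)\|f\|$, treats general $\mathcal B$, and shows that the conventions made explicit here are necessary.

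## 2. Previous proofs and what is new

Stefanov's proof [S, §§2–4] separates the frequencies near zero from the rest. Away from zero, he rewrites $A$ as a semiclassical FIO and cites the propagation theorem for such operators. Near zero he uses a separate estimate, written out for pseudodifferential operators. He then approximates by an exactly band limited function, applies the classical sampling theorem, and controls the samples of the remainder by Sobolev embedding. Stefanov and Tindel [ST, Theorem 2.1] give the details of the splitting when $C$ is a canonical graph. They also present the sampling step by periodization [ST, §3.1], and we use their normalization of $\chi$.

A second proof can be assembled from general theory. It needs three results:

- the classical wave front set of an oscillatory integral [H, Proposition 2.5.7];
- its relation to the semiclassical wave front set [DZ, (2.6)];
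- the composition rule for finite and infinite semiclassical wave front sets in Alexandrova [A, Lemmas 3(c) and 4], who credits C. Gérard.

The composition rule is proved by covering frequency space with cones and bounded sets and choosing an adapted partition of unity. One must then convert the wave front inclusion into a global Fourier estimate before sampling.

Our proof goes straight to that global estimate. We write $\mathcal F_hu$ as a single integral of a product: a wave packet coefficient of $f$ times a matrix element of $A$. If the product fails to be negligible, a convergent subsequence produces a point of $\Sigma$. This one argument covers zero, finite and unbounded frequencies. It needs no operator calculus, no splitting of $A$ or $f$, no wave front set of the kernel, and no covering or partition of unity. Both sampling identities then follow from one formula.

The tools are classical. Wave packets were applied to FIOs by Córdoba and Fefferman [CF], the integration by parts follows Hörmander [H], and periodization on general lattices goes back to Petersen and Middleton [PM]. What is new is the shorter route to Theorem 1, given in full in Section 3, and the strict lower bound of Section 5.

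## 3. Proof of Theorem 1

In each of $\mathbb R^m$ and $\mathbb R^n$, fix a smooth $g\ge0$ supported in the unit ball with $\|g\|=1$. Define wave packets
$$g_{y,\eta}(y')=g\Big(\frac{y'-y}{\sqrt h}\Big)e^{iy'\cdot\eta/h},$$
and put
$$P=(f,g_{y,\eta}),\qquad Q=(\varphi Ag_{y,\eta},\,g_{x,\xi}),\qquad t=\langle(\xi,\eta)\rangle .$$

Fourier inversion in $\eta$, followed by integration in $y$, gives
$$f=(2\pi h)^{-m}h^{-m/2}\iint P\,g_{y,\eta}\,dy\,d\eta,$$
with convergence in $C_c^\infty$ for fixed $h$. Also, $\int g_{x,\xi}(x')\,dx$ is a constant times $h^{n/2}e^{ix'\cdot\xi/h}$. Hence
$$\mathcal F_hu(\xi)=c\,h^{-(n+3m)/2}\iiint PQ\;dx\,dy\,d\eta. \tag{5}$$

The integrand vanishes unless $x$ is within $\sqrt h$ of $\operatorname{supp}\varphi$ and $y$ lies in a fixed compact set. We consider only such $x,y$. The kernel of $A$ has finite order on compact sets, so $Q=O((t/h)^M)$. By Plancherel's theorem $\|f\|=O(h^{-M})$, so $P=O(h^{-M})$.

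### The two factors

**Lemma 2.** *(a) $P$ is negligible for $\eta$ outside some ball, uniformly in $y$.*

*(b) If $(y_0,\eta_0)\notin\mathrm{WF}_h(f)$, then $P=O(h^\infty)$ uniformly near $(y_0,\eta_0)$.*

*Proof.* For (a) take $\psi=1$. For (b) take $\psi$ from the definition of $\mathrm{WF}_h$, with $y$ near $y_0$ and $h$ small.

The function $w=g((\cdot-y)/\sqrt h)/\psi$ satisfies $\partial^\alpha w=O(h^{-|\alpha|/2})$. Thus $|\hat w(\tau)|\le c_N\langle\sqrt h\,\tau\rangle^{-N}$ for every $N$. Moreover,
$$P=(2\pi)^{-m}\int\hat w(\tau)\,\mathcal F_h(\psi f)(\eta-h\tau)\,d\tau .$$

Fix a small $\varepsilon>0$. The region $|h\tau|\ge\varepsilon\langle\eta\rangle$ contributes a negligible amount, since there $|\sqrt h\,\tau|\ge\varepsilon(\langle\eta\rangle/h)^{1/2}$ and $\mathcal F_h(\psi f)=O(h^{-M})$. In the remaining region, $\eta-h\tau$ stays in the set where $\mathcal F_h(\psi f)$ is negligible, and $\langle\eta-h\tau\rangle\ge\langle\eta\rangle/2$. ∎

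**Lemma 3.** *Suppose that, along a sequence $h\to0$,*
$$(x,\xi/t;\,y,\eta/t)\to(x_0,\xi_*;\,y_0,\eta_*)\notin C_0.$$
*Then $Q=O((h/t)^N)$ along this sequence, for every $N$.*

*Proof.* Put $\zeta=(\xi,-\eta)/h$. Since $(\xi_*,\eta_*)\neq0$, we have $|\zeta|\asymp t/h$.

The number $Q$ is the kernel of $A$ applied to $w(z)e^{-iz\cdot\zeta}$, where $w$ is $\varphi$ times the two windows. The support of $w$ shrinks to $z_0=(x_0,y_0)$, and each derivative of $w$ costs a factor $h^{-1/2}=O(|\zeta|^{1/2})$. Integration by parts in $z$ therefore disposes of the smooth part of the kernel. It remains to estimate
$$\iint e^{i(\Phi(z,\theta)-z\cdot\zeta)}\,w(z)\,a(z,\theta)\,dz\,d\theta. \tag{6}$$

There is $c>0$ such that, for small $h$, on the support of $wa$,
$$q:=|\Phi_z-\zeta|^2+|\theta|^2|\Phi_\theta|^2\ \ge\ c\,(|\theta|+|\zeta|)^2 .$$
If not, use homogeneity to rescale to $|\theta|+|\zeta|=1$, and pass to a limit $(z_0,\theta_0,\zeta_0)$ along which $q\to0$. Since $\Phi_z=O(|\theta|)$, we have $\theta_0\ne0$. At the limit, $\Phi_\theta=0$ and $\Phi_z=\zeta_0$ is a nonnegative multiple of $(\xi_*,-\eta_*)$. By (2), the multiple is positive and $(x_0,\xi_*;y_0,\eta_*)\in C$, a contradiction.

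The exponential in (6) is fixed by
$$L=\frac1{iq}\Big((\Phi_z-\zeta)\cdot\partial_z+|\theta|^2\,\Phi_\theta\cdot\partial_\theta\Big).$$
This is a combination of the vector fields $\partial_{z_j}$ and $|\theta|\partial_{\theta_j}$ with coefficients $O((|\theta|+|\zeta|)^{-1})$. By homogeneity and the lower bound on $q$, applying these fields preserves that estimate. It also preserves the estimate $a=O(|\theta|^\mu)$.

Allowing for derivatives of $w$, each integration by parts gains a factor $(|\theta|+|\zeta|)^{-1/2}$. So for every large $N$, the oscillatory integral (6) is bounded by
$$c_N\int_{|\theta|\ge1}|\theta|^\mu(|\theta|+|\zeta|)^{-N/2}\,d\theta=O\big(|\zeta|^{|\mu|+d-N/2}\big).\qquad∎$$

### The frequencies of the output

**Proposition 4.** *$\mathcal F_hu$ is negligible outside every open neighbourhood $U$ of $\Sigma$.*

*Proof.* By (5), it suffices to show that $PQ$ is negligible as a function of $(\xi,\eta)$ on $\{\xi\notin U\}$, uniformly in $x,y$.

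Suppose not. Then $|PQ|>(h/t)^N$ for some $N$, along a sequence $h\to0$ of points with $\xi\notin U$. Both factors are $O((t/h)^M)$, so both are bounded below by a fixed power of $h/t$. Pass to a subsequence on which
$$(x,\xi/t;\,y,\eta/t)\to(x_0,\xi_*;\,y_0,\eta_*),\qquad t\to t_0\in[1,\infty].$$
Then $x_0\in\operatorname{supp}\varphi$, and Lemma 3 gives $(x_0,\xi_*;y_0,\eta_*)\in C_0$.

If $t_0=\infty$, then $(\xi_*,\eta_*)$ is a unit vector, so $\eta_*\neq0$ by (1). Thus $|\eta|\asymp t\to\infty$, and Lemma 2(a) contradicts the lower bound on $P$.

If $t_0<\infty$, Lemma 2(b) gives $(y_0,t_0\eta_*)\in\mathrm{WF}_h(f)$. Since $C_0$ is conic, $\xi\to t_0\xi_*\in\Sigma$. This contradicts $\xi\notin U$. ∎

For bounded $\xi$, formula (5) and Lemma 2(a) give $\mathcal F_hu=O(h^{-M})$. Together with Proposition 4, this yields
$$\mathcal F_hu(\xi)=O\big(h^{-M}\langle\xi\rangle^{-n-1}\big)\quad\text{on }\mathbb R^n. \tag{7}$$

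### Sampling

Replacing $(W,\mathcal B,\hat\chi)$ by $(sW,\,s^{-1}\mathcal B,\,\hat\chi(s\,\cdot))$, we may assume $s=1$. Let $U\subset\mathcal B$ be an open neighbourhood of $\Sigma$ on which $\hat\chi=1$. Poisson summation gives
$$|\det W|\,h^n\sum_k u(x_k)e^{-ix_k\cdot\xi/h}=\mathcal F_hu(\xi)+R(\xi), \tag{8}$$
where
$$R(\xi)=\sum_{k\ne0}\mathcal F_hu(\xi+2\pi W^{-T}k).$$
If $\xi\in\mathcal B$, every argument in this sum lies outside $\mathcal B$. So $R=O(h^\infty)$ on $\mathcal B$ by Proposition 4. By (7), $R=O(h^{-M})$ everywhere.

Multiply (8) by $\hat\chi$. The left side becomes $\mathcal F_h$ of the sampling series in (3). The difference between that series and $u$ therefore has transform
$$\hat\chi R-(1-\hat\chi)\mathcal F_hu .$$
Both terms are negligible on $\mathbb R^n$, which proves (3).

Next multiply (8) by $(2\pi h)^{-n}\overline{\mathcal F_hu}$ and integrate:
$$|\det W|\,h^n\sum_k|u(x_k)|^2=\|u\|^2+(2\pi h)^{-n}\int R\,\overline{\mathcal F_hu}\,d\xi .$$
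On $U$ the factor $R$ is negligible, and off $U$ the factor $\mathcal F_hu$ is. In each case the other factor is $O(h^{-M})$. This proves (4), and hence Theorem 1. ∎

## 4. Comparison with the original statement

**Propagation.** The set $C_0\circ\mathrm{WF}_h(f)$ is closed. Applying Proposition 4 to cutoffs $\varphi$ with small support therefore gives
$$\mathrm{WF}_h(Af)\subset C_0\circ\mathrm{WF}_h(f).$$
This is the inclusion of [S, Theorem 2.2] for band limited $f$, with the zero section included.

**Uniform relative errors.** In [S], errors relative to $\|f\|$ come from the hypothesis of [S, Theorem 3.2]:
$$\big\|\langle hD\rangle^r(1-p(y,hD))f\big\|\le c_{r,N}\,h^N\|f\|\quad\text{for all }r,N, \tag{9}$$
where $p\in C_c^\infty(\mathbb R^{2m})$. Some relative hypothesis is needed, because multiplying $f$ by $e^{-1/h}$ empties its wave front set without changing the relative error.

**Corollary 5.** *Fix $p$, the constants in (9), and a compact set $Y$. In Theorem 1, define $\Sigma$ with $\operatorname{supp}p$ in place of $\mathrm{WF}_h(f)$. Then the errors in (3) and (4) are $O(h^\infty)\|f\|$ and $O(h^\infty)\|f\|^2$, uniformly over all $f$ that are supported in $Y$ and satisfy (9).*

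*Proof.* Consider any family of such functions with $\|f_h\|\le1$, and let $\beta\in C_c^\infty$. By (9), $\mathcal F_h(\beta f)(\eta)$ differs by a negligible function from
$$\mathcal F_h(\beta\, p(y,hD)f)(\eta)=(2\pi h)^{-m}\int\widehat{\beta p}\Big(\frac{\eta-\eta'}h,\eta'\Big)\mathcal F_hf(\eta')\,d\eta',$$
where the hat acts in the first variable. This is negligible at any fixed positive distance from the frequency projection of $\operatorname{supp}(\beta p)$. Taking $\beta=1$ on $Y$ shows that the family is band limited. Taking $\beta$ with small support shows that $\mathrm{WF}_h(f)\subset\operatorname{supp}p$.

Let $E_h$ be the supremum of either error over admissible unit vectors. For each $h$, choose one whose error is at least $\min(1,E_h/2)$. If there are none, put $f_h=0$ and $E_h=0$. Theorem 1 requires no regularity in $h$, so it applies to this family and gives $E_h=O(h^\infty)$. The claim follows by homogeneity. ∎

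**Conventions.** Three points are implicit in the wording of [S, Theorem 4.1], and that statement fails without them. Below, $0\ne\beta\in C_c^\infty$.

1. *Condition (1) is needed.* The operator $Af=\delta_0\int f$ has a Lagrangian kernel with $\eta=0$ on $C$. For $f=\beta e^{iy/h}$ on $\mathbb R$, the set $C\circ\mathrm{WF}_h(f)$ is empty. Yet $Af$ is in general a nonzero point mass, which cannot be sampled.

2. *Zero frequencies must be counted.* Take $A=\mathrm{Id}$ and $f=\beta\,(e^{i\lambda\cdot x/h}-1)$, where $0\ne\lambda\in2\pi(sW)^{-T}\mathbb Z^n$. The only nonzero frequency is $\lambda$, but all samples vanish.

3. *Disjointness must hold for the lattice actually used.* Suppose distinct $\xi_1,\xi_2\in\mathcal B$ differ by an element of $2\pi(sW)^{-T}\mathbb Z^n$. Then $\beta\,(e^{i\xi_1\cdot x/h}-e^{i\xi_2\cdot x/h})$ vanishes at every $x_k$, so reconstruction fails even for $A=\mathrm{Id}$. This can happen for $s<1$ when $\mathcal B$ is not star-shaped: take $W=2\pi$, $s=2/3$, and $\mathcal B$ a small neighbourhood of $\{0,3/2\}\subset\mathbb R$.

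Conversely, suppose $\Sigma\subset\mathcal B$ and no pair as in item 3 exists. By compactness, a small open neighbourhood of $\Sigma$ has disjoint translates under $2\pi(sW)^{-T}\mathbb Z^n$. Theorem 1 then applies to that neighbourhood, with $(sW,1)$ in place of $(W,s)$. It therefore covers every triple $(\mathcal B,W,s)$ for which reconstruction holds for all admissible $A$ and $f$.

## 5. The number of samples

Let $\mathcal K\subset\mathbb R^{2n}$ be compact. Suppose that $\nu(h)$ point values control the norm, up to $O(h^\infty)$, of every band limited $f$ with $\mathrm{WF}_h(f)\subset\mathcal K$. In analogy with Landau's theorem [L], Stefanov [S, Theorem 5.1] uses the Weyl law for a semiclassical operator to prove
$$\liminf_{h\to0}\,(2\pi h)^n\nu(h)\ge\operatorname{Vol}(\mathcal K^{\rm int}).$$
A direct count gives more.

**Theorem 6.** *Let $\mathcal K\ne\emptyset$ be compact. For each $h$, let $\nu(h)$ linear functionals on $C_c^\infty(\mathbb R^n)$ be given, and suppose that*
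$$\liminf_{h\to0}\,(2\pi h)^n\nu(h)\le\operatorname{Vol}(\mathcal K).$$
*Then some band limited family with $\mathrm{WF}_h(f)\subset\mathcal K$ is annihilated by all the functionals and has $\|f_h\|=1$ along a sequence $h\to0$.*

*Consequently, stable sampling requires $\nu(h)\ge(2\pi h)^{-n}(\operatorname{Vol}(\mathcal K)+\delta)$ for some $\delta>0$ and all small $h$.*

*Proof.* Work along a sequence realizing the lower limit, and put $f_h=0$ for all other $h$.

Let $\ell=h^{1/3}$. Choose $G\in C_c^\infty((-\ell^2,\ell+\ell^2)^n)$ equal to $1$ on $[0,\ell]^n$, with $\partial^\alpha G=O(\ell^{-2|\alpha|})$. Consider the functions
$$e_{y,\eta}(x)=G(x-y)e^{ix\cdot\eta/h},\qquad (y,\eta)\in(\ell+\ell^2)\mathbb Z^n\times\frac{2\pi h}{\ell}\mathbb Z^n .$$
On the cube $y+[0,\ell]^n$, those with first index $y$ are orthogonal exponentials, and all the others vanish. Hence
$$\Big\|\sum c_{y,\eta}e_{y,\eta}\Big\|^2\ge\ell^n\sum|c_{y,\eta}|^2. \tag{10}$$

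Select $\nu(h)+1$ lattice points nearest to $\mathcal K$. Some nontrivial combination $f_h$ of the corresponding functions is annihilated by the $\nu(h)$ functionals. By (10) we can normalize $\|f_h\|=1$, and then $\sum|c_{y,\eta}|=O(h^{-M})$.

We claim that the selected points lie within $o(1)$ of $\mathcal K$. Let $\mathcal K_\varepsilon$ be the open $\varepsilon$-neighbourhood of $\mathcal K$. Its volume exceeds that of $\mathcal K$, because $\mathcal K_\varepsilon\setminus\mathcal K$ is open and nonempty. The lattice cells have volume $(2\pi h)^n(1+\ell)^n$ and diameter tending to zero. For small $h$, the set $\mathcal K_{2\varepsilon}$ therefore contains at least
$$(2\pi h)^{-n}(1+\ell)^{-n}\operatorname{Vol}(\mathcal K_\varepsilon)>\nu(h)+1$$
lattice points. This proves the claim.

Finally, for $\beta=1$ or $\beta\in C_c^\infty$, integration by parts gives
$$|\mathcal F_h(\beta e_{y,\eta})(\xi)|\le c_N\langle(\xi-\eta)/\ell\rangle^{-N}\quad\text{for every }N.$$
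With $\beta=1$, this shows that $f$ is band limited.

If $(x_0,\xi_0)\notin\mathcal K$, take $\beta$ with $\beta(x_0)\ne0$ and sufficiently small support. For small $h$, every selected function that meets $\operatorname{supp}\beta$ has $\eta$ bounded away from $\xi_0$. So $\mathcal F_h(\beta f)$ is negligible near $\xi_0$, and $\mathrm{WF}_h(f)\subset\mathcal K$. ∎

## References

Result numbers in [A], [DZ], [S] and [ST] refer to the arXiv versions.

[A] I. Alexandrova, *Semi-classical wavefront set and Fourier integral operators*, Canad. J. Math. 60 (2008); arXiv:math/0407460.

[CF] A. Córdoba and C. Fefferman, *Wave packets and Fourier integral operators*, Comm. Partial Differential Equations 3 (1978), 979–1005.

[DZ] S. Dyatlov and M. Zworski, *Dynamical zeta functions for Anosov flows via microlocal analysis*, Ann. Sci. Éc. Norm. Supér. 49 (2016); arXiv:1306.4203.

[H] L. Hörmander, *Fourier integral operators. I*, Acta Math. 127 (1971), 79–183.

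[L] H. J. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967), 37–52.

[PM] D. P. Petersen and D. Middleton, *Sampling and reconstruction of wave-number-limited functions in N-dimensional Euclidean spaces*, Information and Control 5 (1962), 279–323.

[S] P. Stefanov, *Semiclassical sampling and discretization of certain linear inverse problems*, SIAM J. Math. Anal. 52 (2020); arXiv:1811.01240.

[ST] P. Stefanov and S. Tindel, *Sampling linear inverse problems with noise*, Asymptotic Analysis 132 (2023), 331–382; arXiv:2011.13489.
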